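\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{\Large\bfseries A short proof of the Tokushige measure conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_p$ be the $p$-biased measure on $2^{[n]}$, and suppose that each
member of $\cF_1\subseteq2^{[n]}$ shares at least $t$ elements with each
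member of $\cF_2\subseteq2^{[n]}$. Settling a conjecture of Tokushige, Wu
and Feng showed that
$\mu_{p_1}(\cF_1)\mu_{p_2}(\cF_2)\leq(p_1p_2)^t$ whenever
$0<p_1,p_2\leq1/(t+1)$, and that for $p_1,p_2<1/(t+1)$ the bound is attained
only by two copies of one $t$-star. We give a short, self-contained proof of
this theorem for all $t\geq1$, including the equality statement. For
$t\geq2$, the proof consists of shifting, one exchange argument and one
double count, followed by three checks of a few lines each. For $t=1$, it is
a second moment computation.
\end{abstract}

{\bf AMS Classification}: 05D05

{\bf Keywords}: Cross $t$-intersecting families; Biased measures; Shifting

\tableofcontents

\section{Introduction}

Write $2^{[n]}$ for the collection of subsets of $[n]=\{1,\ldots,n\}$, and
$\binom{[n]}{k}$ for the collection of those of size $k$. A family of sets is
\textit{$t$-intersecting} if any two of its members, distinct or not, have at
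least $t$ common elements. By the theorem of Erd\H{o}s, Ko and Rado
\cite{EKR}, a $t$-intersecting subfamily of $\binom{[n]}{k}$ has at most
$\binom{n-t}{k-t}$ members once $n$ is large. The exact range,
$n\geq(t+1)(k-t+1)$, is due to Frankl \cite{Frankl1978} for $t\geq15$ and to
Wilson \cite{Wilson} in general. The Complete Intersection Theorem of
Ahlswede and Khachatrian \cite{AK} gives the maximum for every $n$.

A pair of families $\cF_1,\cF_2\subseteq2^{[n]}$ is
\textit{cross $t$-intersecting} if
\[
 |F_1\cap F_2|\geq t
 \qquad\text{whenever }(F_1,F_2)\in\cF_1\times\cF_2.
\]
For such pairs in $\binom{[n]}{k}$, the bound
$|\cF_1||\cF_2|\leq\binom{n-t}{k-t}^2$ holds in the same range. This was
proved by Pyber \cite{Pyber} for $t=1$, by Zhang and Wu \cite{ZhangWu} for
$t\geq3$, and by Tanaka and Tokushige \cite{TT} for $t=2$. The version with
two different set sizes was recently completed by Bao, Ji and Xiang
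\cite{BJX}, whose introduction describes its history. This paper concerns
the analogous problem for biased measures.

\subsection{The biased measure conjecture}

Given $0<p<1$, assign to each $F\subseteq[n]$ the \textit{weight}
$p^{|F|}(1-p)^{n-|F|}$. The \textit{$p$-biased measure} of a family is its
total weight,
\[
 \mu_p(\cF)=\sum_{F\in\cF}p^{|F|}(1-p)^{n-|F|}.
\]
For example, the \textit{$t$-star} $\cS_T=\{F\subseteq[n]:T\subseteq F\}$,
where $T\in\binom{[n]}{t}$, has measure $p^t$. Friedgut \cite{Friedgut}
showed that for $p<1/(t+1)$ every other $t$-intersecting family has smaller
measure. In 2013, Tokushige predicted an extension to two families and two
biases.

\begin{conjecture}[Tokushige \cite{Tokushige}]\label{conj}
For $n\geq t\geq1$ and $0<p_1,p_2<1/(t+1)$, the cross $t$-intersecting pairs
in $2^{[n]}$ that maximize $\mu_{p_1}(\cF_1)\mu_{p_2}(\cF_2)$ are exactly the
pairs $(\cS_T,\cS_T)$ with $T\in\binom{[n]}{t}$.
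\end{conjecture}

For equal biases, the conjecture was confirmed by Frankl, Lee, Siggers and
Tokushige \cite{FLST} when $t\geq14$, and by Tanaka and Tokushige \cite{TT}
when $t=2$. Borg \cite{Borg} proved a product theorem for a general class of
weights, which applies to biased measures when $t$ is large or the biases are
small enough. The case $t=1$ is due to Suda, Tanaka and Tokushige \cite{STT},
and Chang, Liu and Liu \cite{CLL} extended it to several families. For
$t\geq3$, Wu, Li, Liu and Feng \cite{WLLF} derived the inequality from its
uniform counterpart. Finally, Wu and Feng proved the whole conjecture, in the
following form.

\begin{theorem}[Wu and Feng {\cite[Theorem~1.2]{WuFeng}}]\label{thm:main}
Suppose that $n\geq t\geq1$ and $0<p_1,p_2\leq1/(t+1)$. Every cross
$t$-intersecting pair $\cF_1,\cF_2\subseteq2^{[n]}$ satisfies
\begin{equation}\label{eq:main}
 \mu_{p_1}(\cF_1)\mu_{p_2}(\cF_2)\leq(p_1p_2)^t.
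\end{equation}
When $p_1,p_2<1/(t+1)$, the two sides are equal precisely when
$\cF_1=\cF_2=\cS_T$ for some $T\in\binom{[n]}{t}$.
\end{theorem}

The proof in \cite{WuFeng} quotes \cite{STT} for $t=1$. For $t\geq3$, it
combines generating sets with an analytic estimate and with separate analyses
of pairs on $t+2$ points and on six points. For $t=2$, it also needs the
Kruskal--Katona theorem, log-concavity estimates for lexicographic families,
numerical tables and a further structural case analysis.

We give a proof of Theorem~\ref{thm:main} that treats all $t\geq2$ together,
includes $t=1$, and quotes no result from extremal set theory. The results of
\cite{WuFeng} on stability and on integer sequences use
Theorem~\ref{thm:main} only through its statement, and we do not revisit them.

\subsection{Proof strategy and organization}

For $t\geq2$, we use induction on $n$. Take a shifted pair $(\cA,\cB)$ with
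maximum product. The point $n$ can be deleted from the ground set unless some
$A\in\cA$ and $B\in\cB$ meet in exactly $t$ points, one of which is $n$. In
that case, write $|A|=t+a$ and $|B|=t+b$. The sets occurring in obstructions
of these sizes carry a fraction $x$ of the measure of $\cA$ and a fraction $y$
of the measure of $\cB$. Enlarging either family at the expense of the other
gives two inequalities between $x$ and $y$.

The simplification comes from the way these inequalities are used. In
\cite{WuFeng} they are multiplied, which leaves one joint condition on the two
families. However, they are linear in $1/x$ and $1/y$, so one can eliminate
$y$, and the result is
\[
 x\geq1-\frac{p_2}{1-p_1}>\frac12.
\]
This bound concerns one family only, and it is used twice. Together with a
double count, it leaves at most four possibilities for $(a,b)$. It then
disposes of three of them, while the fourth is immediate.

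The framework is not new. Shifting goes back to \cite{EKR}; see also
\cite{FranklShifting}. The exchange is that of Ahlswede and Khachatrian
\cite{AK}, adapted to measures by Filmus \cite{Filmus} and to products in
\cite{Borg,ZhangWu,WuFeng}. Working with an indispensable common point in
place of generating sets follows Borg \cite{Borg} and Gupta, Mogge, Piga and
Sch\"ulke \cite{GMPS}. The double count in Lemma~\ref{lem:shadow} is the one
in \cite[Section~2.2]{WuFeng}. The lower bound on $x$ has a forerunner in a
lemma of Pach and Tardos \cite[Lemma~9]{PachTardos}, which says that in an
extremal pair of families of integer sequences each relevant coordinate is
concentrated on one value. For $t=1$, we follow the idea of Suda, Tanaka and
Tokushige \cite{STT}, who strengthen the eigenvalue bound by a nonnegative
quadratic form inside one family. We write it as a direct Fourier computation,
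without semidefinite programming.

Section~\ref{sec:exchange} contains the reductions and the two estimates for
$x$. Theorem~\ref{thm:main} is proved for $t\geq2$ in Section~\ref{sec:tge2}
and for $t=1$ in Section~\ref{sec:t1}.

\section{The exchange method}\label{sec:exchange}

For fixed families, both sides of \eqref{eq:main} are polynomials in $p_1$ and
$p_2$. By continuity, we may therefore assume from now on that
\begin{equation}\label{eq:range}
 0<p_1,p_2<\frac1{t+1},
 \qquad\text{so that}\qquad
 q_i:=1-p_i>\frac{t}{t+1}\quad(i=1,2).
\end{equation}
For a cross $t$-intersecting pair $(\cA,\cB)$ in $2^{[n]}$, we write
\[
 \alpha=\mu_{p_1}(\cA),\qquad \beta=\mu_{p_2}(\cB),
\]
and we call the pair \textit{optimal} if $\alpha\beta$ is as large as
possible. Comparison with $(\cS_T,\cS_T)$ shows that an optimal pair satisfies
\begin{equation}\label{eq:lower}
 \alpha\beta\geq(p_1p_2)^t.
\end{equation}
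To prove Theorem~\ref{thm:main}, it suffices to show that every optimal pair
has the form $(\cS_T,\cS_T)$.

By \eqref{eq:lower}, the families of an optimal pair are nonempty, so all
their members have size at least $t$. They are also \textit{increasing}, that
is, closed under taking supersets. Indeed, adding a missing superset would
preserve cross $t$-intersection and increase the product. Below, ``by
symmetry'' refers to exchanging $(\cA,p_1)$ with $(\cB,p_2)$. We abbreviate
$F\cup\{e\}$ to $F+e$ and $F\setminus\{e\}$ to $F-e$.

\subsection{Shifting and tight pairs}

A family $\cF$ is \textit{shifted} if $F-j+i\in\cF$ whenever $F\in\cF$,
$j\in F$, $i\notin F$ and $i<j$. Note that a shifted family with a member of
size $t$ contains $[t]$. The next lemma is standard, and we include its proof
for completeness.

\begin{lemma}\label{lem:shift}
Every cross $t$-intersecting pair in $2^{[n]}$ can be replaced by a cross
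$t$-intersecting pair of shifted families, without changing the number of sets
of any given size in either family.
\end{lemma}

\begin{proof}
Let the pair be $(\cA,\cB)$, and fix $i<j$. In each family, move every member
$F$ with $j\in F$ and $i\notin F$ to $F-j+i$, unless the latter set is already
in that family. This preserves the number of sets of each size.

Let $A\in\cA$ and $B\in\cB$. If both sets move or neither does, the size of
their intersection is unchanged. Suppose that only one moves, say $A$. The
intersection can shrink only if $j\in B$ and $i\notin B$. Since $B$ did not
move, we then have $B-j+i\in\cB$, and so
\[
 |(A-j+i)\cap B|=|A\cap(B-j+i)|\geq t.
\]
Thus the new pair is cross $t$-intersecting. Every move lowers the sum of the
elements of the moved set, so after finitely many such operations both
families are shifted.
\end{proof}

Given a cross $t$-intersecting pair $(\cA,\cB)$, call $(A,B)\in\cA\times\cB$ a
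\textit{tight pair} if
\[
 |A\cap B|=t\qquad\text{and}\qquad n\in A\cap B.
\]
Its \textit{type} is the pair of nonnegative integers $(a,b)=(|A|-t,|B|-t)$.

\begin{lemma}\label{lem:tight}
Let $\cA,\cB$ be shifted and cross $t$-intersecting, and let $(A,B)$ be a
tight pair of type $(a,b)$. Then $A-n\notin\cA$, $B-n\notin\cB$ and
$n=t+a+b$.
\end{lemma}

\begin{proof}
The first two claims hold because $|(A-n)\cap B|=|A\cap(B-n)|=t-1$. If some
$e\in[n]$ lay outside $A\cup B$, then $A-n+e$ would be a member of $\cA$
meeting $B$ in only $t-1$ points. Hence $n=|A\cup B|=t+a+b$.
\end{proof}

\subsection{Boundary inequalities}\label{sec:boundary}

In this subsection, $(\cA,\cB)$ is an optimal pair of shifted families that
has a tight pair of type $(a,b)$. Define the \textit{boundary families}
\begin{align*}
 \cX&=\{A\in\cA:(A,B)\text{ is a tight pair of type }(a,b)
        \text{ for some }B\in\cB\},\\
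 \cY&=\{B\in\cB:(A,B)\text{ is a tight pair of type }(a,b)
        \text{ for some }A\in\cA\},
\end{align*}
and their relative measures
\[
 x=\frac{\mu_{p_1}(\cX)}{\alpha}>0,
 \qquad
 y=\frac{\mu_{p_2}(\cY)}{\beta}>0.
\]
The following lower bound is the main step of the proof.

\begin{lemma}\label{lem:heavy}
We have
\[
 x\geq1-\frac{p_2}{q_1}
 \qquad\text{and}\qquad
 y\geq1-\frac{p_1}{q_2}.
\]
In particular, $x,y>1/2$ if $t\geq2$.
\end{lemma}

\begin{proof}
Put $\cX^-=\{A-n:A\in\cX\}$. Suppose that $A\in\cX$ and $B\in\cB$ satisfy
$|(A-n)\cap B|<t$. Then $(A,B)$ is tight. Since $|A|=t+a$,
Lemma~\ref{lem:tight} shows that its type is $(a,b)$, and so $B\in\cY$.
Consequently, the pair
\[
 (\cA\cup\cX^-,\ \cB\setminus\cY)
\]
is cross $t$-intersecting. The family $\cX^-$ is disjoint from $\cA$ by
Lemma~\ref{lem:tight}, and $\mu_{p_1}(\cX^-)=(q_1/p_1)x\alpha$. Optimality
therefore gives
\[
 \Bigl(1+\frac{q_1}{p_1}x\Bigr)(1-y)\leq1.
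\]
Expanding and multiplying by $p_1/(xy)$ gives the first of the inequalities
\[
 \frac{q_1}{y}\leq\frac{p_1}{x}+q_1,
 \qquad
 \frac{q_2}{x}\leq\frac{p_2}{y}+q_2,
\]
and the second holds by symmetry. Add $p_2$ times the first to $q_1$ times the
second. The terms in $y$ cancel, leaving
\[
 \frac{q_1q_2-p_1p_2}{x}\leq q_1(p_2+q_2)=q_1.
\]
As $q_1q_2-p_1p_2=q_1-p_2$, this is the bound for $x$. The bound for $y$
follows by symmetry. Finally, $p_2/q_1$ and $p_1/q_2$ are less than $1/t$ by
\eqref{eq:range}.
\end{proof}

In the other direction, shifting the members of $\cX$ produces many members of
$\cA\setminus\cX$.

\begin{lemma}\label{lem:shadow}
We have
\[
 1-x\geq\frac{b}{t+a}\cdot\frac{x}{q_1}.
\]
\end{lemma}

\begin{proof}
Let
\[
 \cZ=\{A-n+e:A\in\cX,\ e\in[n]\setminus A\}\subseteq\binom{[n-1]}{t+a}.
\]
There are $b|\cX|$ choices of $(A,e)$. A given $Z\in\cZ$ arises from at most
$t+a$ of them, because $e$ lies in $Z$ and determines $A$. Hence
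$|\cZ|\geq b|\cX|/(t+a)$.

Since $\cA$ is shifted and increasing, it contains $Z$ and $Z+n$ for every
$Z\in\cZ$. All these sets are distinct. None belongs to $\cX$, since $Z$
misses $n$ and $Z+n$ is too large. The combined weight of $Z$ and $Z+n$ is
$1+p_1/q_1=1/q_1$ times the weight of a member of $\cX$. Thus
\[
 \mu_{p_1}(\cA\setminus\cX)\geq\frac{b}{t+a}\cdot\frac{\mu_{p_1}(\cX)}{q_1},
\]
and division by $\alpha$ completes the proof.
\end{proof}

\section{The exact theorem for \texorpdfstring{$t\geq2$}{t>=2}}\label{sec:tge2}

\subsection{Exclusion of tight pairs}

\begin{lemma}\label{lem:none}
If $n>t\geq2$, then an optimal pair of shifted families in $2^{[n]}$ has no
tight pair.
\end{lemma}

\begin{proof}
Suppose that $(\cA,\cB)$ has a tight pair of type $(a,b)$, and use the
notation of Subsection~\ref{sec:boundary}. By symmetry, assume that $a\leq b$.
Then $b\geq1$, since $a+b=n-t>0$. Lemmas~\ref{lem:shadow} and~\ref{lem:heavy}
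give
\[
 \frac{b}{t+a}\leq q_1\,\frac{1-x}{x}\leq\frac{q_1p_2}{q_1-p_2}.
\]
Taking reciprocals and using \eqref{eq:range}, we obtain
\begin{equation}\label{eq:type}
 \frac{t+a}{b}\geq\frac1{p_2}-\frac1{q_1}>(t+1)-\frac{t+1}{t}=t-\frac1t.
\end{equation}
Suppose that $b\geq2$. Then the left side of \eqref{eq:type} is at most
$t/2+1$, which is less than $t-1/t$ for $t\geq3$. So $t=2$, and
\eqref{eq:type} reads $3b<4+2a$, that is, $b+2(b-a)<4$. This forces
$a=b\in\{2,3\}$. We are left with the three cases below, and each will
contradict \eqref{eq:lower}.

\medskip
\textbf{Case 1: $(a,b)=(0,1)$.} Here $n=t+1$ and $\cY=\{[n]\}$, so
$[t]\notin\cB$ by Lemma~\ref{lem:tight}. Being shifted, $\cB$ has no member of
size $t$, and hence $\cB=\{[n]\}$. The family $\cA$ is covered by the $t+1$
stars $\cS_T$ with $T\in\binom{[n]}{t}$. Therefore
\[
 \alpha\beta\leq(t+1)p_1^t\cdot p_2^{t+1}<(p_1p_2)^t.
\]

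\textbf{Case 2: $(a,b)=(1,1)$.} Here $n=t+2$. If $[t]\in\cA$, then every
member of $\cB$ contains $[t]$, so the only member of $\cY$ is $[t]+n$. By
shiftedness, $\cB\setminus\cY$ contains $[t+1]$, which has the same weight.
This gives $y\leq1/2$, contrary to Lemma~\ref{lem:heavy}. Hence
$[t]\notin\cA$, and all members of $\cA$ have size at least $t+1$. It follows
that
\[
 \alpha\leq(t+2)p_1^{t+1}q_1+p_1^{t+2}
 =p_1^t-p_1^tq_1\bigl(1-(t+1)p_1\bigr)<p_1^t.
\]
By symmetry, $\beta<p_2^t$.

\medskip
\textbf{Case 3: $t=2$ and $a=b\in\{2,3\}$.} Here $n=2b+2$, and the complement
of a member of $\cX$ is a $b$-subset of $[2b+1]$. Since $x>1/2$ and
$p_1q_1<2/9$,
\[
 \alpha<2\mu_{p_1}(\cX)
 \leq2\binom{2b+1}{b}p_1^{b+2}q_1^b
 <2\binom{2b+1}{b}\Bigl(\frac29\Bigr)^{b}p_1^2.
\]
The coefficient of $p_1^2$ is $80/81$ for $b=2$ and $560/729$ for $b=3$. Hence
$\alpha<p_1^2$, and by symmetry $\beta<p_2^2$.
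\end{proof}

\subsection{Completion of the proof for \texorpdfstring{$t\geq2$}{t>=2}}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $t\geq2$]
We show by induction on $n$ that every optimal pair $(\cF_1,\cF_2)$ consists
of two copies of one $t$-star. If $n=t$, both families equal $\{[t]\}$.

Let $n>t$, and let $(\cA,\cB)$ be obtained from $(\cF_1,\cF_2)$ by
Lemma~\ref{lem:shift}. The measures are unchanged, so this pair is optimal. By
Lemma~\ref{lem:none} it has no tight pair, which means that
\[
 \cA'=\{A\cap[n-1]:A\in\cA\}
 \qquad\text{and}\qquad
 \cB'=\{B\cap[n-1]:B\in\cB\}
\]
are cross $t$-intersecting. The weight of a set $F$ in $2^{[n-1]}$ is the sum
of the weights of $F$ and $F+n$ in $2^{[n]}$. Hence the measures of $\cA'$ and
$\cB'$ in $2^{[n-1]}$ are at least $\alpha$ and $\beta$, and their product is
at least $(p_1p_2)^t$. By the induction hypothesis, $\cA'$ and $\cB'$ are the
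same $t$-star in $2^{[n-1]}$. Thus $\cA,\cB\subseteq\cS_T$ for some $t$-set
$T$, and \eqref{eq:lower} forces $\cA=\cB=\cS_T$.

Shifting did not change the number of $t$-sets, so there are $t$-sets
$T_1\in\cF_1$ and $T_2\in\cF_2$. Every member of $\cF_2$ contains $T_1$, and
every member of $\cF_1$ contains $T_2$. Therefore $T_1=T_2$ and
$\cF_1,\cF_2\subseteq\cS_{T_1}$. By \eqref{eq:lower}, both families equal
$\cS_{T_1}$.
\end{proof}

\section{The exact theorem for \texorpdfstring{$t=1$}{t=1}}\label{sec:t1}

Let $t=1$. By \eqref{eq:range} and symmetry, we may assume that
$p_1\leq p_2<1/2$. For $i=1,2$, put $z_i=p_i/q_i<1$, and let $\mathbb E_i$
denote expectation under $\mu_{p_i}$. By independence of the coordinates, the
functions
\[
 \chi_{i,S}(X)=\prod_{e\in S}\frac{\mathbf 1_{e\in X}-p_i}{\sqrt{p_iq_i}},
 \qquad S\subseteq[n],
\]
form an orthonormal basis of the real functions on $2^{[n]}$ with respect to
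$\mathbb E_i$.

For a function $g$ on $2^{[n]}$, let $(K_ig)(X)$ be the expected value of
$g(Y)$, where $Y$ is a random subset of $[n]\setminus X$ that contains each
point independently with probability $p_2/q_i<1$. For fixed $X$, the variables
$\mathbf 1_{e\in Y}-p_2$ are independent, with means
\[
 \frac{p_2}{q_i}(1-\mathbf 1_{e\in X})-p_2
 =-\frac{p_2}{q_i}(\mathbf 1_{e\in X}-p_i).
\]
Multiplying over $e\in S$ gives
\begin{equation}\label{eq:eigen}
 K_i\chi_{2,S}=\bigl(-\sqrt{z_iz_2}\bigr)^{|S|}\chi_{i,S}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $t=1$]
Let $(\cA,\cB)$ be an optimal pair. Expand the indicator function of $\cB$ as
$g=\sum_S\widehat g(S)\chi_{2,S}$, and put $w_k=\sum_{|S|=k}\widehat g(S)^2$.
Then $\widehat g(\emptyset)=\beta$ and
$\sum_{k\geq0}w_k=\mathbb E_2[g^2]=\beta$.

No member of $\cB$ is disjoint from a member of $\cA$, so $K_1g$ vanishes on
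$\cA$. By \eqref{eq:eigen} and orthonormality,
\begin{equation}\label{eq:moment}
 \alpha\beta^2\leq\mathbb E_1\bigl[(\beta-q_1K_1g)^2\bigr]
 =p_1^2w_0+q_1^2\sum_{k\geq1}(z_1z_2)^kw_k.
\end{equation}
Since $g$ and $K_2g$ are nonnegative, we also have
\begin{equation}\label{eq:positive}
 0\leq\mathbb E_2[g\cdot K_2g]=\sum_{k\geq0}(-z_2)^kw_k.
\end{equation}
Multiply \eqref{eq:positive} by $p_1(p_2-p_1)\geq0$ and add it to
\eqref{eq:moment}. The result is $\alpha\beta^2\leq\sum_{k\geq0}c_kw_k$, where
\begin{align*}
 c_0&=p_1^2+p_1(p_2-p_1)=p_1p_2,\\
 c_1&=z_2\bigl(p_1q_1-p_1(p_2-p_1)\bigr)=z_2p_1q_2=p_1p_2,\\
 c_k&=z_2^k\bigl(p_1^2z_1^{k-2}+(-1)^kp_1(p_2-p_1)\bigr)
      \leq z_2^kp_1p_2<p_1p_2\qquad(k\geq2).
\end{align*}
On the other hand, \eqref{eq:lower} gives
$\alpha\beta^2\geq p_1p_2\beta=\sum_{k\geq0}p_1p_2w_k$. Hence $w_k=0$ for all
$k\geq2$, so $g$ is an affine function of the variables $\mathbf 1_{e\in X}$.
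As $\emptyset\notin\cB$, this means that
\[
 g(X)=\sum_{e\in X}g(\{e\})\qquad\text{for all }X\subseteq[n].
\]
The family $\cB$ is nonempty and increasing, so $g([n])=1$. Thus exactly one
singleton $\{e\}$ belongs to $\cB$, and $\cB=\cS_{\{e\}}$. Every member of
$\cA$ must then contain $e$, and \eqref{eq:lower} gives $\cA=\cS_{\{e\}}$.
\end{proof}

\end{document}
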